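\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathrm M}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Lacunary directions via a maximal square function]{Singular integrals along lacunary directions\\ via a maximal square function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Accomazzo, Di Plinio and Parissis proved that a maximal singular integral along $N$ directions from a finite order lacunary set in $\R^n$ has $L^p$-norm $O(\sqrt{\log N})$ for $1<p<\infty$. We give a simpler proof. The logarithm comes from a subgaussian inequality on the real line, applied along each direction separately. What remains is a supremum of directional Littlewood--Paley square functions, and we show that it is bounded with no loss. For $p\geq 2$ the proof is a short induction that involves no weights. For $p<2$ the only weighted estimate we quote is the Littlewood--Paley inequality on the line.
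\end{abstract}

\maketitle

\section{Introduction}

This article concerns the growth, in the number of directions, of maximal singular integrals along lines in $\R^n$. Fix a H\"ormander--Mikhlin multiplier, that is, a function $m\in C^\infty(\R\setminus\{0\})$ with $|s|^r|m^{(r)}(s)|\lesssim_r 1$ for all $r\geq0$. Write $a(D)$ for the Fourier multiplier operator with symbol $a$. For $v\in\mathbb S^{n-1}$ and $O\subset \mathbb S^{n-1}$ set
\[
T_vf:=m(v\cdot D)f,\qquad T_Of:=\sup_{v\in O}|T_vf|.
\]
The choice $m=-i\operatorname{sgn}$ gives the maximal directional Hilbert transform. The positive counterparts of these operators are
\[
\M_vf(x):=\sup_{r>0}\frac1{2r}\int_{-r}^r|f(x+sv)|\dd s,\qquad \M_Of:=\sup_{v\in O}\M_vf .
\]

Following work of Nagel, Stein and Wainger \cite{NSW}, Sj\"ogren and Sj\"olin \cite{SS}, and Carbery \cite{Car}, Parcet and Rogers \cite{PR} proved that $\M_\Omega$ is bounded on $L^p(\R^n)$, $p>1$, whenever $\Omega$ is lacunary of finite order. Singular integrals behave differently. By results of Karagulyan \cite{Kar} and of {\L}aba, Marinelli and Pramanik \cite{LMP}, the maximal Hilbert transform along any $N$ directions has norm at least $c\sqrt{\log N}$. The matching upper bound is due to Demeter and Di Plinio \cite{DD} for lacunary sequences in the plane, and to Di Plinio and Parissis \cite{DP1,DP2} for the Hilbert transform along finite order lacunary sets in dimensions two and three. The survey \cite{DP3} describes the wider context. Our purpose is to give a simpler proof of the general result, which is due to Accomazzo, Di Plinio and Parissis \cite{ADP}.

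\begin{theorem}\label{thm:A}
Let $n\geq2$, $1<p<\infty$, and let $\Omega\subset\mathbb S^{n-1}$ be a lacunary set in the sense of Definition~\ref{def:lac}. If $O\subset\Omega$ and $\#O=N\geq2$, then
\[
\|T_Of\|_p\lesssim\sqrt{\log N}\,\|f\|_p,\qquad f\in C_0^\infty(\R^n).
\]
The implicit constant depends only on $n$, $p$, the bounds for $m$, and the lacunarity parameters of $\Omega$.
\end{theorem}

\begin{remark}
As in \cite{ADP}, the symbol may vary with $v$ if the H\"ormander--Mikhlin bounds are uniform. The proof is the same.
\end{remark}

To our knowledge, the only earlier proof in all dimensions is that of \cite{ADP}. There $T_v$ is split along a Nagel--Stein--Wainger cone. The part away from $v^\perp$ is treated with the Chang--Wilson--Wolff inequality \cite{CWW}, in the manner of \cite{GHS,Dem}, using Littlewood--Paley projections common to all the directions. The other part is treated by induction on the order of lacunarity. The argument runs in $L^2(w)$ for directional weights $w$. It needs weighted versions of the Marcinkiewicz theorem, of the Parcet--Rogers theorem and of the Chang--Wilson--Wolff reduction, a weighted maximal inequality for the cone multipliers, and an extrapolation theorem.

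We apply the Chang--Wilson--Wolff inequality first, and along each line separately, so that every direction keeps its own Littlewood--Paley decomposition. Let $\mathcal P$ be the class of smooth functions on $\R$ that are supported in $\{\frac12\le|s|\le2\}$ and whose derivatives of orders $0,\dots,2n$ are bounded by one. Taking a supremum over bumps, as in Wilson's intrinsic square function \cite{Wil}, we define
\begin{equation}\label{eq:G}
\Delta_{v,k}f:=\sup_{\psi\in\mathcal P}|\psi(2^{-k}v\cdot D)f|,\qquad
G_vf:=\Big(\sum_{k\in\Z}(\Delta_{v,k}f)^2\Big)^{\frac12},
\end{equation}
and $G_Of:=\sup_{v\in O}G_vf$. A one-dimensional estimate gives, for \emph{any} set $O$ of $N\geq2$ directions,
\begin{equation}\label{eq:reduction}
\|T_Of\|_p\lesssim\sqrt{\log N}\,\|G_Of\|_p+\|f\|_p .
\end{equation}
This disposes of both $m$ and $N$ before any geometry is used, and reduces Theorem~\ref{thm:A} to the following bound.

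\begin{theorem}\label{thm:B}
Let $1<p<\infty$ and let $\Omega\subset\mathbb S^{n-1}$ be a lacunary set. Then $\|G_Of\|_p\lesssim\|f\|_p$ for all $f\in C_0^\infty(\R^n)$, uniformly over the finite sets $O\subset\Omega$.
\end{theorem}

The cones of \cite{ADP} serve to avoid multiparameter cutoffs, which would cost extra logarithms. In Theorem~\ref{thm:B} such cutoffs cost nothing, so the cones and their maximal inequality disappear. For $p\geq2$ we use only classical unweighted estimates. For $p<2$ we use, in addition, the unweighted Parcet--Rogers theorem and the Littlewood--Paley inequality for $A_2$ weights on $\R$. The one step with no counterpart in \cite{ADP} is the elementary Lemma~\ref{lem:whitney}. It also allows the bases in the definition of $\Omega$ to be unrelated to one another; see \S\ref{sec:bases}.

Several ideas are borrowed. Summing an exponential good-$\lambda$ inequality over the directions is a device of \cite{DD}, used also in \cite[Section 4]{PR}; there $T_v$ is compared with $\M_v$, and the loss is $\log N$. The wedges, the inclusion--exclusion argument and the $\ell^p$ summation in \S\ref{sec:large} come from \cite{PR}. Lemma~\ref{lem:outer} is a version of the pointwise estimates for outer parts in \cite{DP2,ADP}.

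Section~\ref{sec:lac} contains the geometry and Section~\ref{sec:aux} the one-dimensional estimate. Both theorems are proved in Section~\ref{sec:proof}, and Section~\ref{sec:remarks} collects some remarks. A reader interested only in $p\geq2$ can skip \S\ref{sec:whitney} and \S\ref{sec:small}.

\section{Lacunary sets of directions and frequency decompositions}\label{sec:lac}

\subsection{Lacunary sets}
Fix $\lambda\in(0,1)$. A \emph{dissection} of $\Omega\subset\mathbb S^{n-1}$ consists of an orthonormal basis $e_1,\dots,e_d$ of a subspace containing $\Omega$ and, for each $\sigma\in\Sigma:=\{(i,j):1\le i<j\le d\}$, a sequence $\{\theta_{\sigma,\ell}\}_{\ell\in\Z}$ with $0<\theta_{\sigma,\ell+1}\le\lambda\theta_{\sigma,\ell}$. We write $v_j=v\cdot e_j$ and $\xi_j=\xi\cdot e_j$. For $\sigma=(i,j)$ the \emph{sectors}
\[
\Omega_{\sigma,\ell}:=\Big\{v\in\Omega:\ \theta_{\sigma,\ell+1}<\frac{|v_j|}{|v_i|}\le\theta_{\sigma,\ell}\Big\},\qquad
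\Omega_{\sigma,\infty}:=\{v\in\Omega:\ v_iv_j=0\}
\]
partition $\Omega$. Let $\ell_\sigma(v)\in\Z\cup\{\infty\}$ be the index of the one that contains $v$.

\begin{definition}[Parcet--Rogers]\label{def:lac}
A set with at most one direction is lacunary of order $0$. A set is lacunary of order $L\geq1$ if it has a dissection all of whose sectors are lacunary of order at most $L-1$. A \emph{lacunary set} is a finite union of lacunary sets of finite order.
\end{definition}

The basis spans $\operatorname{span}\Omega$ in \cite{PR} and $\R^n$ in \cite{ADP}; both choices are allowed here. Since $T_O$ and $G_O$ are suprema, we may assume from now on that $\Omega$ is lacunary of order $L$. Implicit constants may depend on $n,p,\lambda,L$ and the bounds for $m$, but on nothing else. We give a singleton $\{v\}$ the dissection with $d=1$ and $e_1=v$. It has no sectors, so our inductions on $L$ need no separate base case.

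\subsection{Wedges}
For $\sigma=(i,j)$ and $\ell\in\Z$ let
\[
\Psi_{\sigma,\ell}:=\Big\{\xi\in\R^n:\ \frac{\theta_{\sigma,\ell+1}}{2n}|\xi_j|<|\xi_i|<2n\,\theta_{\sigma,\ell}|\xi_j|\Big\},\qquad \Psi_{\sigma,\infty}:=\varnothing .
\]
By lacunarity, each $\xi$ lies in $O(1)$ of these wedges.

\begin{lemma}\label{lem:dominant}
If $v\in\Omega$ and $\xi\notin\bigcup_{\sigma}\Psi_{\sigma,\ell_\sigma(v)}$, then
\[
\tfrac12\max_j|v_j\xi_j|\le|v\cdot\xi|\le2\max_j|v_j\xi_j| .
\]
\end{lemma}

\begin{proof}
For $i<j$, one of the numbers $|v_i\xi_i|$, $|v_j\xi_j|$ is at least $2n$ times the other. This is trivial if $v_iv_j=0$, and otherwise it follows by comparing the definitions of the sector and the wedge. So the largest of the numbers $|v_j\xi_j|$ is at least twice the sum of the others.
\end{proof}

For $\ell\in\Z$, choose a smooth function $\gamma_{\sigma,\ell}$ that equals one on the interval $[\log(\theta_{\sigma,\ell+1}/2n),\log(2n\theta_{\sigma,\ell})]$ and vanishes outside its $1$-neighborhood, with derivatives bounded uniformly in $\sigma,\ell$. Let $K_{\sigma,\ell}$ be the multiplier operator with symbol $\gamma_{\sigma,\ell}(\log|\xi_i/\xi_j|)$, and put $K_{\sigma,\infty}:=0$. The symbol of $K_{\sigma,\ell}$ equals one on $\Psi_{\sigma,\ell}$.

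The supports of the $\gamma_{\sigma,\ell}$ have bounded overlap. Hence, for every choice of signs, the symbol $a$ of $\sum_\ell\pm K_{\sigma,\ell}$ satisfies $|\xi_i^r\xi_j^s\partial_i^r\partial_j^sa|\lesssim1$ for $r,s\in\{0,1\}$. By the Marcinkiewicz theorem \cite[Chapter IV]{Ste}, these operators are uniformly bounded on $L^p$. Khintchine's inequality then gives
\begin{equation}\label{eq:wedge}
\sum_{\ell\in\Z}\|K_{\sigma,\ell}f\|_p^p\le\Big\|\Big(\sum_{\ell\in\Z}|K_{\sigma,\ell}f|^2\Big)^{\frac12}\Big\|_p^p\lesssim\|f\|_p^p,\qquad 2\le p<\infty .
\end{equation}

\subsection{A covering and a Whitney decomposition}\label{sec:whitney}
Iterating Lemma~\ref{lem:dominant} gives a family of sets of bounded overlap which predict the size of $v\cdot\xi$.

\begin{lemma}\label{lem:cover}
There are an integer $B\lesssim1$, a countable set $\Lambda$ of \emph{labels} and, for each $\alpha\in\Lambda$, a set $E_\alpha\subset\R^n$ and a function $h_\alpha:\Omega\to[0,\infty)$, such that:
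\begin{enumerate}
\item[(i)] each $\xi$ lies in $E_\alpha$ for at most $B$ labels $\alpha$;
\item[(ii)] if $v\in\Omega$ and $v\cdot\xi\neq0$, then there is a label $\alpha$ with $\xi\in E_\alpha$ and $\frac14|v\cdot\xi|\le h_\alpha(v)\le4|v\cdot\xi|$;
\item[(iii)] for $v\in\Omega$ and $r>0$, the set $\Lambda(v,r):=\{\alpha:\ r/16\le h_\alpha(v)\le16r\}$ has at most $B$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $L$. For $1\le j\le d$ and $t\in\Z$, introduce a label with set $\{2^t\le|\xi_j|<2^{t+1}\}$ and function $2^t|v_j|$. For $\sigma\in\Sigma$, $\ell\in\Z$ and each label $\alpha$ of $\Omega_{\sigma,\ell}$, introduce a label with set $\Psi_{\sigma,\ell}\cap E_\alpha$ and function $h_\alpha$, extended by zero to $\Omega$.

Property (i) follows from the bounded overlap of the wedges. Property (iii) holds because $v$ lies in only one sector for each $\sigma$. In (ii), a label of the second kind will do if $\xi\in\Psi_{\sigma,\ell_\sigma(v)}$ for some $\sigma$. Otherwise Lemma~\ref{lem:dominant} provides one of the first kind.
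\end{proof}

Let $\tau:=2^{1/(32n)}$, so that $\tau-1\le1/(32n)$, and let $\mathcal I$ be the family of intervals $\pm[\tau^t,\tau^{t+1})$, $t\in\Z$. To \emph{cut} a set $R\subset\R^n\setminus u^\perp$ along $u$ is to replace it by the nonempty sets $\{\xi\in R:u\cdot\xi\in I\}$, $I\in\mathcal I$. In a \emph{round} of cuts, each piece of a partition is either left alone or cut along a direction, which may depend on the piece. We say that $v$ is \emph{settled} on $R$ if
\[
\sup_{\xi\in R}|v\cdot\xi|\le2\inf_{\xi\in R}|v\cdot\xi| .
\]
Cutting along $v$ settles $v$. The next lemma says that boundedly many rounds settle all directions at once. Its proof is a search for counterexamples to a current guess, as in learning by queries \cite{Ang}.

\begin{lemma}\label{lem:whitney}
Let $O\subset\Omega$ be finite. Starting from $\R^n\setminus\bigcup_{v\in O}v^\perp$, at most $n(B^2+B+1)$ rounds of cuts along directions of $O$ produce a partition $\mathcal R$ such that every $v\in O$ is settled on every $R\in\mathcal R$.
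\end{lemma}

\begin{proof}
Each piece $R$ carries a finite list of labels, which is empty at the start and is passed on to subpieces. Say that a listed label $\alpha$ is \emph{ruled out for $v$} if $h_\alpha(v)>4\sup_R|v\cdot\xi|$. Let $h(v)$ be the largest value of $h_\alpha(v)$ among the listed labels not ruled out for $v$, with $h(v)=0$ if there are none. Being settled and being ruled out both persist on subpieces.

If the set $V\subset O$ of directions unsettled on $R$ is not empty, we perform the following \emph{step}. If $h(u)=0$ for some $u\in V$, we cut $R$ along one such $u$. Otherwise we choose $u_1,\dots,u_r\in V$, $r\le n$, such that
\begin{equation}\label{eq:auerbach}
\frac{v}{h(v)}=\sum_{i=1}^rc_i(v)\frac{u_i}{h(u_i)},\qquad|c_i(v)|\le1,\qquad v\in V,
\end{equation}
and cut along each of them. For \eqref{eq:auerbach}, take a basis of $\operatorname{span}V$ of maximal volume among the vectors $v/h(v)$ and use Cramer's rule, as in Auerbach's lemma. Let $R'$ be a resulting piece. There are two cases, in which $h$ still refers to $R$.

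(a) \emph{Some direction $u$ used in the step satisfies $|u\cdot\xi|>4h(u)$ for all $\xi\in R'$.} This includes the case $h(u)=0$. Fix $\xi'\in R'$ and add $\Lambda(u,|u\cdot\xi'|)$ to the list of $R'$. Then every $\xi\in R'$ lies in $E_\alpha$ for some label $\alpha$ that is new to the list. Indeed, let $\alpha$ be given by (ii) for $u$ and $\xi$. It belongs to $\Lambda(u,|u\cdot\xi'|)$ because $u$ is settled on $R'$. It was not listed before, because $h(u)<h_\alpha(u)\le4\sup_R|u\cdot\xi|$.

(b) \emph{Each $u_i$ satisfies $|u_i\cdot\xi|\le4h(u_i)$ at some point of $R'$.} Then $u_i\cdot\xi$ oscillates by at most $4(\tau-1)h(u_i)\le h(u_i)/(8n)$ on $R'$. By \eqref{eq:auerbach}, $v\cdot\xi$ oscillates by at most $h(v)/8$ on $R'$, for all $v\in V$. If $v$ is still unsettled, this forces $\sup_{R'}|v\cdot\xi|<h(v)/4$. So the label that attained $h(v)$ is now ruled out for $v$.

Follow the steps leading to a piece on which some $v$ is unsettled. By (i), applied at a point of this piece, case (a) has occurred at most $B$ times. By (iii) the list has at most $B^2$ entries, so case (b) has occurred at most $B^2$ times. Hence no direction is unsettled after $B^2+B+1$ steps, and each step takes at most $n$ rounds.
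\end{proof}

\section{Auxiliary results}\label{sec:aux}

\subsection{Known estimates}
We use freely the Hardy--Littlewood, Mikhlin and Littlewood--Paley theorems on $\R$ \cite{Ste}, and the Fefferman--Stein theorem that the Hardy--Littlewood operator $\M$ is bounded on $L^p(\R;\ell^2)$ for $1<p<\infty$ \cite{FS}. Two further results are needed, only for $p<2$. The first is the Parcet--Rogers theorem, obtained by iterating \cite[Theorem A]{PR}:
\begin{equation}\label{eq:PR}
\|\M_\Omega f\|_p\lesssim\|f\|_p,\qquad1<p<\infty .
\end{equation}
The second is the weighted Littlewood--Paley inequality on the line \cite{Kur}: if $w\in A_2(\R)$, then
\begin{equation}\label{eq:LP}
\sum_{I\in\mathcal I}\|\ind_I(D)g\|_{L^2(w)}^2\simeq\|g\|_{L^2(w)}^2,\qquad g\in L^2(\R)\cap L^2(w),
\end{equation}
with constants depending only on $\tau$ and on an upper bound for $[w]_{A_2}$.

We apply multipliers only to functions whose Fourier transform lies in $L^1\cap L^2$. This class contains $C_0^\infty$, is preserved by bounded multipliers, and consists of bounded continuous functions. The operators $\Delta_{v,k}$ and $G_v$ are subadditive, and $\Delta_{v,k}f$ depends only on the restriction of $\widehat f$ to the slab $\{2^{k-1}\le|v\cdot\xi|\le2^{k+1}\}$. Moreover,
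\begin{equation}\label{eq:basic}
\Delta_{v,k}f\lesssim\M_vf,\qquad G_vT_vf\lesssim G_vf .
\end{equation}
The first bound holds because $|\psi^\vee(s)|\lesssim(1+s^2)^{-1}$ for $\psi\in\mathcal P$. The second holds because $\psi(s)m(2^ks)$ is a bounded multiple of an element of $\mathcal P$.

\subsection{The Chang--Wilson--Wolff inequality on the line}
Let $\Delta_k$ and $G$ be the operators on $\R$ defined as in \eqref{eq:G}, with $D$ in place of $v\cdot D$. Inequalities of the following kind are known for dyadic square functions and area integrals \cite{CWW,BM}. We include a proof for $G$.

\begin{proposition}\label{prop:cww}
There is $c=c(n)>0$ such that, if $\widehat g\in L^1(\R)$, $\mu>0$ and $A\geq1$, then
\[
\big|\{|g|>3\mu,\ Gg\le c\mu/A\}\big|\le4e^{-A^2/8}\,\big|\{\M g>c\mu\}\big| .
\]
\end{proposition}

\begin{proof}
Let $U_k$, $k\in\Z$, be independent random variables, with $U_k$ uniform on $[-2^{-k},2^{-k}]$. The sum $\sum_{j>k}U_j$ has density $\phi_k=2^k\phi(2^k\cdot)$, where $\phi$ is even and supported in $[-1,1]$. The function $\phi$ is smooth, since $\widehat\phi(s)=\prod_{j\geq1}\sin(2^{-j}s)/(2^{-j}s)$ decays faster than any power. As $\widehat g\in L^1$, we can choose $k_0\in\Z$ with $\|\phi_{k_0}*g\|_\infty\le\mu$. For $x\in\R$ and $k\geq k_0$ put
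\[
X_k:=x+\sum_{k_0<j\le k}U_j,\qquad X:=\lim_{k\to\infty}X_k,\qquad Z_k:=\phi_k*g(X_k).
\]
Then $Z_k=\mathbb E[g(X)\,|\,U_j,\ j\le k]$ is a martingale converging to $g(X)$. Since $Z_{k-1}$ is the average of $\phi_k*g$ over $\{|y-X_{k-1}|\le2^{-k}\}$ and $Z_k$ is one of its values there,
\[
|Z_k-Z_{k-1}|\le d_k:=2^{1-k}\sup_{|y-X_{k-1}|\le2^{-k}}|(\phi_k*g)'(y)| .
\]
Note that $d_k$ is determined by $X_{k-1}$. We claim that, for small $c$,
\begin{equation}\label{eq:dom}
c\sup_k|Z_k|\le\M g(X),\qquad c\Big(\sum_{k>k_0}d_k^2\Big)^{\frac12}\le Gg(X).
\end{equation}
The first bound follows from $|X-X_k|\le2^{-k}$. For the second, write $y=X+2^{-k}z$ with $|z|\le3$. Then $2^{-k}(\phi_k*g)'(y)=a_z(2^{-k}D)g(X)$, where the functions $a_z(s)=is\widehat\phi(s)e^{izs}$ are uniformly Schwartz and vanish at $0$. Fix a smooth $\beta$, supported in $\{\frac12\le|s|\le2\}$, with $\sum_j\beta(2^{-j}s)=1$ for $s\neq0$. Then $a_z(2^js)\beta(s)$ is $O(2^{-|j|})$ times an element of $\mathcal P$. Hence $d_k\lesssim\sum_j2^{-|j|}\Delta_{k+j}g(X)$, and Young's inequality gives \eqref{eq:dom}.

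Let $\nu$ be the first $k$ with $|Z_k|>\mu$, so that $k_0<\nu\le\infty$. Put $t:=A^2/(2\mu)$. For $\omega\in\{\pm1,\pm i\}$, Hoeffding's lemma \cite{Hoe} shows that
\[
W_k^\omega:=\exp\sum_{\nu<j\le k}\Big(t\operatorname{Re}\big[\omega(Z_j-Z_{j-1})\big]-\frac{t^2d_j^2}{2}\Big)
\]
is a supermartingale starting at $1$. Thus $W^\omega:=\liminf_kW_k^\omega$ has mean at most $1$. Since $W^\omega=1$ when $\nu=\infty$, we get $\mathbb E[W^\omega\ind_{\nu<\infty}]\le\mathbb P(\nu<\infty)$.

Consider the event $F:=\{|g(X)|>3\mu,\ Gg(X)\le c\mu/A\}$. On $F$ we have $\nu<\infty$ and $\sum_kd_k^2\le\mu^2/A^2$, whence $|Z_\nu|\le\mu+d_\nu\le2\mu$. So $\operatorname{Re}[\omega(g(X)-Z_\nu)]>\mu/2$ for some $\omega$, and then $W^\omega\geq e^{A^2/8}$. It follows that
\[
\mathbb P(F)\le4e^{-A^2/8}\,\mathbb P(\nu<\infty)\le4e^{-A^2/8}\,\mathbb P(\M g(X)>c\mu).
\]
Now integrate in $x$, noting that $\int_\R\mathbb P(X\in S)\dd x=|S|$ for every Borel set $S$.
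\end{proof}

\section{The proof of Theorems \ref{thm:A} and \ref{thm:B}}\label{sec:proof}

\subsection{The main reduction}\label{sec:reduction}
Let $f\in C_0^\infty(\R^n)$. On a line parallel to $v$, the function $T_vf$ is $m(D)$ applied to the restriction of $f$, and $G_v$ acts as $G$. We apply Proposition~\ref{prop:cww} on each such line, integrate over the lines, and sum over $v\in O$. Using $G_vT_vf\le CG_Of$ from \eqref{eq:basic}, we obtain
\[
|\{T_Of>3\mu\}|\le|\{CG_Of>c\mu/A\}|+4e^{-A^2/8}\sum_{v\in O}|\{\M_vT_vf>c\mu\}| .
\]
Multiply by $\mu^{p-1}$ and integrate in $\mu$. Since $\|\M_vT_vf\|_p\lesssim\|f\|_p$, this gives
\[
\|T_Of\|_p^p\lesssim A^p\|G_Of\|_p^p+Ne^{-A^2/8}\|f\|_p^p .
\]
The choice $A=\sqrt{8\log N}$ proves \eqref{eq:reduction}. It remains to prove Theorem~\ref{thm:B}.

\subsection{The square function for \texorpdfstring{$p\geq2$}{p at least 2}}\label{sec:large}
We argue by induction on $L$, for all $f$ with $\widehat f\in L^1\cap L^2$. Fix $q\in C_0^\infty(\R\setminus\{0\})$ equal to one for $\frac1{16}\le|s|\le8$. In the basis of the dissection of $\Omega$, define
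\[
P_t^j:=q(2^{-t}e_j\cdot D),\qquad\mathcal M:=\M_{e_1}\cdots\M_{e_d},\qquad Hg:=\Big(\sum_{j=1}^d\sum_{t\in\Z}(\mathcal MP_t^jg)^2\Big)^{\frac12}.
\]
The operator $H$ is subadditive. It is bounded on $L^p$ by the Fefferman--Stein and Littlewood--Paley inequalities.

\begin{lemma}\label{lem:outer}
If $v\in\Omega$ and $\widehat g$ vanishes on $\bigcup_\sigma\Psi_{\sigma,\ell_\sigma(v)}$, then $G_vg\lesssim Hg$ almost everywhere.
\end{lemma}

\begin{proof}
Fix $\chi_1,\dots,\chi_d\in C_0^\infty(\R^d)$ with sum one on $\{\frac14\le\max_j|y_j|\le4\}$, such that $\chi_j$ is supported in $\{\frac18<|y_j|<8\}$. Given $k\in\Z$ and $\psi\in\mathcal P$, put
\[
y:=2^{-k}(v_1\xi_1,\dots,v_d\xi_d),\qquad b_j(y):=\psi(y_1+\dots+y_d)\chi_j(y).
\]
If $\psi(2^{-k}v\cdot\xi)\widehat g(\xi)\neq0$, then $\frac14\le\max_j|y_j|\le4$ by Lemma~\ref{lem:dominant}. If $\chi_j(y)\neq0$, then $v_j\neq0$ and $q(2^{-t_j}\xi_j)=1$, where $t_j:=k-\lfloor\log_2|v_j|\rfloor$. Therefore
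\[
\psi(2^{-k}v\cdot D)g(x)=\sum_{j:\,v_j\neq0}\int_{\R^d}(P_{t_j}^jg)\Big(x-2^{-k}\sum_{i=1}^dv_iz_ie_i\Big)\,b_j^\vee(z)\dd z .
\]
The $b_j$ have fixed compact support and bounded derivatives up to order $2n$, so $|b_j^\vee(z)|\lesssim\prod_i(1+z_i^2)^{-1}$, uniformly in $\psi$. Integrating in one variable at a time gives $\Delta_{v,k}g\lesssim\sum_{j:\,v_j\neq0}\mathcal MP_{t_j}^jg$. Finally, square and sum in $k$; the maps $k\mapsto t_j$ are one-to-one.
\end{proof}

For $v\in O$ and $U\subset\Sigma$ let $K_U^v:=\prod_{\sigma\in U}K_{\sigma,\ell_\sigma(v)}$, with $K_\varnothing^v:=\mathrm{Id}$. Lemma~\ref{lem:outer} applies to
\[
g:=\prod_{\sigma\in\Sigma}\big(\mathrm{Id}-K_{\sigma,\ell_\sigma(v)}\big)f=f+\sum_{U\neq\varnothing}(-1)^{\#U}K_U^vf ,
\]
and so
\[
G_vf\le G_vg+\sum_{U\neq\varnothing}G_vK_U^vf\lesssim Hf+\sum_{U\neq\varnothing}\big(HK_U^vf+G_vK_U^vf\big).
\]
For $\bm\ell\in\Z^U$ put $K_{U,\bm\ell}:=\prod_{\sigma\in U}K_{\sigma,\ell_\sigma}$ and $O_{U,\bm\ell}:=O\cap\bigcap_{\sigma\in U}\Omega_{\sigma,\ell_\sigma}$. Either $K_U^v=0$, or $K_U^v=K_{U,\bm\ell}$ and $v\in O_{U,\bm\ell}$ for some $\bm\ell$. Hence
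\[
(G_Of)^p\lesssim(Hf)^p+\sum_{U\neq\varnothing}\sum_{\bm\ell\in\Z^U}\big[(HK_{U,\bm\ell}f)^p+(G_{O_{U,\bm\ell}}K_{U,\bm\ell}f)^p\big].
\]
Each $O_{U,\bm\ell}$ lies in a lacunary set of order at most $L-1$. By the inductive hypothesis and $\#U$ applications of \eqref{eq:wedge},
\[
\|G_Of\|_p^p\lesssim\|f\|_p^p+\sum_{U\neq\varnothing}\sum_{\bm\ell\in\Z^U}\|K_{U,\bm\ell}f\|_p^p\lesssim\|f\|_p^p .
\]
This proves both theorems for $p\geq2$.

\subsection{The square function for \texorpdfstring{$p<2$}{p less than 2}}\label{sec:small}
Let $0\neq f\in C_0^\infty(\R^n)$, and let $\mathcal R$ be the partition given by Lemma~\ref{lem:whitney}. For $R\in\mathcal R$ fix a point $\xi_R\in R$ and put
\[
f_R:=\ind_R(D)f,\qquad\Lambda_R:=\{\alpha\in\Lambda:\ \xi_R\in E_\alpha\},
\]
so that $\#\Lambda_R\le B$. For each nonempty finite set $J$ of labels let
\[
f_J:=\sum_{R:\,J\subset\Lambda_R}f_R .
\]
These series converge uniformly because $\widehat f\in L^1$.

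\subsubsection*{A pointwise bound}
Let $v\in O$, and suppose that $R$ meets the slab $\{2^{k-1}\le|v\cdot\xi|\le2^{k+1}\}$. Since $v$ is settled on $R$, we have $2^{k-2}\le|v\cdot\xi_R|\le2^{k+2}$. By Lemma~\ref{lem:cover}(ii), $\Lambda_R$ meets $\Lambda(v,2^k)$. Inclusion--exclusion therefore gives
\[
\widehat f=\sum_{\varnothing\neq J\subset\Lambda(v,2^k)}(-1)^{\#J+1}\widehat{f_J}\qquad\text{almost everywhere on the slab.}
\]
By \eqref{eq:basic}, $\Delta_{v,k}f\lesssim\sum_{\varnothing\neq J\subset\Lambda(v,2^k)}\M_Of_J$. This sum has at most $2^B$ terms. For fixed $v$, a given $J$ occurs for at most nine values of $k$. Consequently
\begin{equation}\label{eq:pointwise}
(G_Of)^2\lesssim\sum_J(\M_Of_J)^2 .
\end{equation}

\subsubsection*{A weight}
We use Rubio de Francia's iteration \cite{RdF}. Take a positive continuous function $\rho_0\geq|f|$ with $\|\rho_0\|_p\le2\|f\|_p$. Let $C_0\lesssim1$ be the constant in \eqref{eq:PR}, and put
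\[
\rho:=\sum_{i\geq0}(2C_0)^{-i}\M_O^i\rho_0,\qquad w:=\rho^{p-2}.
\]
Then $\rho\geq|f|$, $\|\rho\|_p\lesssim\|f\|_p$ and $\M_O\rho\lesssim\rho$. The last property says that the average of $\rho$ over a segment parallel to some $v\in O$ is $O(\inf\rho)$, the infimum being taken on that segment. There the average of $w$ is at most $(\inf\rho)^{p-2}$, and by Jensen's inequality that of $w^{-1}$ is $O((\inf\rho)^{2-p})$. So $w$ is an $A_2$ weight, with bounded constant, on almost every line parallel to $v$.

Also, for $g\geq0$, H\"older's inequality gives
\[
\M_Og\le\big[\M_O(g^{2/p}\rho^{1-2/p})\big]^{p/2}(\M_O\rho)^{1-p/2}.
\]
Squaring and using $\M_O\rho\lesssim\rho$ and \eqref{eq:PR}, we find that
\begin{equation}\label{eq:Mw}
\int(\M_Og)^2w\lesssim\int\big[\M_O(g^{2/p}\rho^{1-2/p})\big]^p\lesssim\int g^2w .
\end{equation}

\subsubsection*{Completing the proof}
Applying \eqref{eq:LP} along lines, once for each of the $O(1)$ rounds of cuts, yields
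\begin{equation}\label{eq:plancherel}
\sum_{R\in\mathcal R}\|\ind_R(D)g\|_{L^2(w)}^2\simeq\|g\|_{L^2(w)}^2,\qquad g\in L^2(\R^n)\cap L^2(w).
\end{equation}
We may take $g=f$, since $\int|f|^2w\le\|f\|_p^p$. We may then take for $g$ any finite partial sum of the series defining $f_J$, and Fatou's lemma gives $\|f_J\|_{L^2(w)}^2\lesssim\sum_{R:\,J\subset\Lambda_R}\|f_R\|_{L^2(w)}^2$. Each $R$ occurs for at most $2^B$ sets $J$. By \eqref{eq:pointwise}, \eqref{eq:Mw} and \eqref{eq:plancherel},
\[
\int(G_Of)^2w\lesssim\sum_J\|f_J\|_{L^2(w)}^2\lesssim\sum_{R\in\mathcal R}\|f_R\|_{L^2(w)}^2\lesssim\|f\|_{L^2(w)}^2\le\|f\|_p^p .
\]
Finally, H\"older's inequality gives
\[
\|G_Of\|_p^p\le\Big(\int(G_Of)^2w\Big)^{\frac p2}\Big(\int\rho^p\Big)^{1-\frac p2}\lesssim\|f\|_p^p .
\]
This completes the proof of Theorem~\ref{thm:B}, and hence of Theorem~\ref{thm:A}.\qed

\section{Concluding remarks and an open question}\label{sec:remarks}

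\subsection{The bases of the dissections}\label{sec:bases}
The weighted almost orthogonality principle in \cite[Section 4]{ADP} is stated for sets that contain the coordinate directions. To iterate it, one needs the weight to be $A_2$ along the basis of every dissection that occurs, and in \cite[Section 2]{DP2} all these vectors are assumed to belong to $\Omega$. Under that convention one can omit \S\ref{sec:whitney}: it suffices to run the induction of \S\ref{sec:large} in $L^2(w)$, using the weighted Marcinkiewicz theorem of \cite{Kur} and a weight built from $\M_\Omega$.

Definition~\ref{def:lac}, however, does not relate the bases of different sectors. In $\R^3$, for example, each sector may be a tail of the sequence of directions $(1,2^{-j},2^{-2j})$, moved into the sector and rotated by an arbitrary angle about its limit direction. The proof above covers such sets. For $p\geq2$ the sectors are treated one at a time, and for $p<2$ all cuts are made along directions of $O$.

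\subsection{Infinite sets of directions}
Let $v^1,v^2,\dots$ be any enumeration of a lacunary set. In \S\ref{sec:reduction}, apply Proposition~\ref{prop:cww} along $v^j$ with $A_j=4\sqrt{\log(j+1)}$ and $A_j\mu$ in place of $A$ and $\mu$. The factors $e^{-A_j^2/8}=(j+1)^{-2}$ are summable, so Theorem~\ref{thm:B} and monotone convergence give
\[
\Big\|\sup_{j\geq1}\frac{|T_{v^j}f|}{\sqrt{\log(j+1)}}\Big\|_p\lesssim\|f\|_p,\qquad1<p<\infty .
\]

\subsection{Averages and square functions}
We do not know whether boundedness of $\M_\Omega$ on every $L^p(\R^n)$, $p>1$, implies the conclusion of Theorem~\ref{thm:B}. By \eqref{eq:reduction}, a positive answer would extend Theorem~\ref{thm:A} to all such sets $\Omega$.

\end{document}
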